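\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\lw}{\underline w}
\newcommand{\uw}{\overline w}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of Lipschitz regularity]{A short proof of Lipschitz regularity for two-phase free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the De Silva--Savin Lipschitz estimate for fully nonlinear two-phase problems. It relies on the Harnack inequality and the interior $C^{1,\alpha}$ estimate, and uses no regularity theory for free boundaries or transmission problems.
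\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve the following two-phase problem in the unit ball $B_1\subset\R^n$:
\begin{equation}\label{fb}
\begin{cases}
\F(D^2u)=0 & \text{in } B_1^+(u)\cup B_1^-(u),\\
u_\nu^+=G(u_\nu^-) & \text{on } F(u):=\p B_1^+(u)\cap B_1.
\end{cases}
\end{equation}
The phases are $B_1^+(u):=\{u>0\}$ and $B_1^-(u):=\{u\le0\}^\circ$, and $u_\nu^\pm$ are the slopes of $u$ on the two sides of the free boundary $F(u)$. The operator $\F$ is uniformly elliptic with constants $\lambda,\Lambda$, and $\F(0)=0$. It need not be convex or homogeneous. The function $G:\R^+\to\R^+$ is increasing and of class $C^1$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$.

\begin{thm}\label{TLip}
If $G'(t)\to1$ as $t\to\infty$, then every viscosity solution of \eqref{fb} satisfies
$$\|\nabla u\|_{L^\infty(B_{1/2})}\le C(n,\lambda,\Lambda,G)\,(\|u\|_{L^\infty(B_1)}+1).$$
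More precisely, there are universal constants $\delta,C>0$ such that if, for some $M>0$,
\begin{equation}\label{G}
\Big|\frac{G(t)}t-1\Big|\le\delta\quad\text{and}\quad|G'(t)-1|\le\delta\qquad\text{for all } t\ge M,
\end{equation}
then $\|\nabla u\|_{L^\infty(B_{1/2})}\le C(\|u\|_{L^\infty(B_1)}+M)$.
\end{thm}

The first statement follows from the second, since $G'(t)\to1$ implies $G(t)/t\to1$. It is the main theorem of De Silva and Savin \cite{DS}, who assume in addition that $G\in C^2$ and $G''(t)=O(1/t)$. They also indicate how this assumption could be removed by reworking a proof in \cite{DFS}. What is new here is the argument.

The idea is the following. Suppose that $u$ has a large slope $N$, known up to an error $\eps\le N$. By \eqref{G}, the gradient jumps across $F(u)$ by $O(\delta N)$, which may be much larger than $\eps$. Now multiply the positive part of $u$ by $N/G(N)$. This cancels the jump at slope $N$, and at slopes $N+O(\eps)$ it leaves a jump of size $O(\delta\eps)$. The operator changes only by a relative error $O(\delta)$. At the scale of $\eps$ the free boundary is therefore negligible, \emph{whatever the ratio $\eps/N$}, and the interior $C^{1,\alpha}$ estimate halves $\eps$ in a smaller ball. We then update the factor and repeat.

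For the Laplacian, Lipschitz bounds come from the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}, which has no known analogue for $\F$. In the plane, Caffarelli, De Silva and Savin \cite{CDS} treated general operators and general $G$. The proof in \cite{DS}, valid in all dimensions, rests on an alternative: either the slope of $u$ decays, or $u$ is close to a two-plane solution. The second case is settled by the flatness theory of De Silva, Ferrari and Salsa \cite{DFS}, which requires a Harnack inequality for flat solutions and $C^{1,\alpha}$ estimates for a fully nonlinear transmission problem. Boundary gradient estimates in each phase then give the bound. The same scheme underlies the recent work of Ferrari and Lederman \cite{FL} on the $p$-Laplacian, and of Nascimento, Sobral and Teixeira \cite{NST} on singular perturbations. In the proof below a single compactness argument serves at all scales. The flatness theorem, the transmission problem and the boundary estimates are not needed.

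Several ingredients are borrowed. The observation that the problem degenerates to an equation in the whole ball at large slopes is from \cite{DS}, as are the kinked barriers and test functions. Dividing each phase by its own slope is part of the linearization in \cite{DFS}. The iteration follows Caffarelli's perturbation method \cite{C}, in the form uniform in the slope used by Imbert and Silvestre \cite{IS}, and we avoid vanishing gradients by a variant of \cite[Lemma 6]{IS}. We also use the half-relaxed limits of Barles and Perthame (see \cite[Section 6]{CIL}), to which we apply a barrier argument in the spirit of De Silva \cite{D}.

Section 2 contains the complete proof. Section 3 comments on the hypotheses.

\section{The proof of Theorem \ref{TLip}}

Let $\E$ be the class of operators $\F$ on symmetric $n\times n$ matrices with $\F(0)=0$ and
$$\lambda\|Y\|\le\F(X+Y)-\F(X)\le\Lambda\|Y\|\qquad\text{whenever } Y\ge0,$$
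where $\|\cdot\|$ is the operator norm. This class is invariant under $\F\mapsto s^{-1}\F(s\,\cdot)$ for $s\ne0$, and it is compact under locally uniform convergence.

We use two classical results on viscosity solutions $h$ of $\F(D^2h)=0$ in $B_1$, with $\F\in\E$. The first is the Harnack inequality \cite[Theorem 4.3]{CC}: if $h\ge0$ and $0<\theta<1$, then $\sup_{B_\theta}h\le C(n,\lambda,\Lambda,\theta)\inf_{B_\theta}h$. The second is the estimate $\|h\|_{C^{1,\alpha}(B_{1/2})}\le C\|h\|_{L^\infty(B_1)}$, with $\alpha,C>0$ universal \cite[Corollary 5.7]{CC}. It allows us to fix universal constants $C_0\ge1$ and $\rho\in(0,1/2)$ such that, if $|h|\le1$,
\begin{equation}\label{C1a}
|\nabla h(0)|\le C_0,\qquad|h(x)-h(0)-\nabla h(0)\cdot x|\le\rho/4\quad\text{in }B_\rho.
\end{equation}
Our only barrier is $|x|^{-\gamma}$ with $\gamma:=\Lambda/\lambda\ge1$. For $\F\in\E$, $s>0$ and $x\ne0$,
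\begin{equation}\label{bar}
\F(sD^2|x|^{-\gamma})\ge s\gamma\big(\lambda(\gamma+1)-\Lambda\big)|x|^{-\gamma-2}>0.
\end{equation}

The notion of solution is that of \cite{DS}. We write $u^\pm=\max\{\pm u,0\}$, and note that the union of the two phases is $B_1\setminus F(u)$.

\begin{defn}\label{def}
A function $u\in C(B_1)$ is a viscosity solution of \eqref{fb} if $\F(D^2u)=0$ in $B_1\setminus F(u)$ in the viscosity sense, and the following holds. Let $y\in F(u)$, let $a,b>0$, and let $\psi$ be $C^2$ near $y$ with $\psi(y)=0$, $|\nabla\psi(y)|=1$. Then
\begin{enumerate}
\item $a\psi^+-b\psi^-\le u$ near $y$ implies $a\le G(b)$;
\item $a\psi^+-b\psi^-\ge u$ near $y$ implies $a\ge G(b)$.
\end{enumerate}
\end{defn}

Replacing $u$, $\F$, $G$ by $u/M$, $\F(M\,\cdot)/M$, $G(M\,\cdot)/M$ reduces the theorem to the case $M=1$. Thus, throughout this section, $u$ solves \eqref{fb} with $\F\in\E$, and \eqref{G} holds with $M=1$ and some $\delta\le1/4$. For $m>0$ set
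$$T_mu:=mu^+-u^-.$$
The factor that cancels the jump at slope $t$ is
$$\mu(t):=t/G(t)\quad\text{for }t\ge1,\qquad\mu(t):=\mu(1)\quad\text{for }0<t<1.$$
Since $4/5\le\mu\le4/3$, and $t\mu'=\mu^2\,(G/t-G')$ for $t>1$, we have
\begin{equation}\label{mu}
\frac12<\mu<2,\qquad|\mu-1|\le2\delta,\qquad|\mu(s)-\mu(t)|\le4\delta\,\frac{|s-t|}{\min\{s,t\}}.
\end{equation}

The free boundary condition will enter only through the next lemma.

\begin{lem}\label{touch}
Let $m>0$, and let $\varphi$ be $C^2$ near $y\in B_1$ with $b:=|\nabla\varphi(y)|\ge1$. If $T_mu-\varphi$ has a local minimum at $y$ and $m<\mu(b)$, then
$$\F(sD^2\varphi(y))\le0\qquad\text{for $s=1$ or $s=1/m$.}$$
If instead it has a local maximum at $y$ and $m>\mu(b)$, the same holds with $\ge$.
\end{lem}

\begin{proof}
Consider a minimum, and add a constant to $\varphi$ so that it touches $T_mu$ from below at $y$. Then $m^{-1}\varphi^+-\varphi^-\le u$ near $y$. If $y\in F(u)$, Definition \ref{def} with $\psi=\varphi/b$ gives $b/m\le G(b)$, contrary to $m<\mu(b)$. Hence $y$ lies in one of the phases. So $T_mu\equiv u$ or $T_mu\equiv mu$ near $y$, and the equation for $u$ applies. For a maximum, reverse the inequalities.
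\end{proof}

Next we show that $u$ decays at free boundary points.

\begin{lem}\label{decay}
Let $z\in F(u)$, and let $|u|\le A$ in $B_r(z)\subset B_1$ with $A\ge2^\gamma r$. Then, for a universal $c\in(0,1/2)$,
$$|u|\le(1-c)^jA\quad\text{in }B_{4^{-j}r}(z),\qquad j=1,2,\dots$$
\end{lem}

\begin{proof}
Since $(1-c)A\ge2^\gamma r/4$, by induction it is enough to treat $j=1$. Suppose that $u(x_0)>(1-c)A$ at some $x_0\in B_{r/4}(z)$, and let $d:=\dist(x_0,F(u))<r/4$. Define $\theta\in(0,1)$ by $\theta^{-\gamma}=26/25$. If $c$ is small, the Harnack inequality for $A-u$ in $B_d(x_0)$ gives $u\ge A/2$ in $B_{\theta d}(x_0)$. In the annulus $\theta d\le|x-x_0|\le2d$, which is contained in $B_r(z)$, consider
$$\varphi(x):=5A\big(d^\gamma|x-x_0|^{-\gamma}-1\big).$$
We have $\varphi=A/5$ on the inner sphere and $\varphi<-2A$ on the outer one, so $T_{1/2}u-\varphi>0$ on both. On the other hand, $T_{1/2}u-\varphi=0$ at a point of $F(u)\cap\p B_d(x_0)$. Hence $T_{1/2}u-\varphi$ has an interior minimum. Since $|\nabla\varphi|\ge2^{-\gamma}A/d\ge1$ and $1/2<\mu$, Lemma \ref{touch} contradicts \eqref{bar}.

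If $u(x_0)<-(1-c)A$, we apply the Harnack inequality to $A+u$ and find in the same way an interior maximum of $T_2u+\varphi$. As $2>\mu$, this is again impossible.
\end{proof}

For $p\in\R^n$ and $\eps>0$, we write $u\in S(p,\eps)$ if
$$|T_{\mu(N)}u-p\cdot x|\le\eps\quad\text{in }B_1,\qquad\text{where }N:=|p|+\eps.$$
Since $1/2<\mu<2$,
\begin{equation}\label{size}
u\in S(p,\eps)\ \Longrightarrow\ |u|\le2(|p|+\eps),\qquad\quad|u|\le\eps/2\ \Longrightarrow\ u\in S(0,\eps).
\end{equation}
The theorem will follow by iterating the next proposition, in which $\eps$ is not required to be small compared with $|p|$.

\begin{prop}\label{main}
There is a universal $\delta\in(0,1/4]$ for which the following holds. If $0\in F(u)$, $u\in S(p,\eps)$ and $|p|+\eps\ge1/\delta$, then
$$\rho^{-1}u(\rho\,\cdot)\in S(p',\eps/2)\qquad\text{for some $p'$ with }|p'-p|\le C_0\eps.$$
\end{prop}

We argue by compactness. Let $u_k\in S(p_k,\eps_k)$ be solutions corresponding to data $\F_k$, $G_k$, $\mu_k$, $\delta_k$, and assume that
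\begin{equation}\label{seq}
0\in F(u_k),\qquad\delta_k\to0,\qquad N_k:=|p_k|+\eps_k\to\infty.
\end{equation}
Set
$$m_k:=\mu_k(N_k),\qquad w_k:=\frac{T_{m_k}u_k-p_k\cdot x}{\eps_k}.$$
Then $m_k\to1$, $|w_k|\le1$ and $|u_k|\le2N_k$. Moreover, for any fixed $K>0$,
\begin{equation}\label{key}
t_k\ge\frac{\eps_k}K,\ \ |t_k-N_k|\le K\eps_k\quad\Longrightarrow\quad t_k\to\infty,\ \ \mu_k(t_k)=m_k+o\Big(\frac{\eps_k}{N_k}\Big).
\end{equation}
Indeed, the hypotheses give $N_k\le(1+K^2)t_k$, and \eqref{mu} applies.

\begin{lem}\label{compact}
Under \eqref{seq}, a subsequence of $w_k$ converges locally uniformly in $B_1$ to a viscosity solution of $\F^*(D^2w)=0$ in $B_1$, for some $\F^*\in\E$.
\end{lem}

\begin{proof}
After passing to a subsequence, we may assume the following:
\begin{itemize}
\item $\eps_k^{-1}\F_k(\eps_k\,\cdot)\to\F^*\in\E$ locally uniformly;
\item either $p_k/\eps_k\to\xi\in\R^n$, or $|p_k|/\eps_k\to\infty$ and $p_k/|p_k|\to\nu$;
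\item $\dist(\cdot,F(u_k))$ converges uniformly in $B_1$.
\end{itemize}
Let $Z\subset B_1$ be the zero set of the last limit. A closed ball in $B_1\setminus Z$ lies in a single phase of $u_k$ for large $k$, and there $w_k$ solves an equation of the class $\E$. By the interior estimate we may therefore also assume that $w_k$ converges locally uniformly in $B_1\setminus Z$. Define
$$\lw(x):=\inf_{x_k\to x}\liminf_{k\to\infty}w_k(x_k),\qquad\uw(x):=\sup_{x_k\to x}\limsup_{k\to\infty}w_k(x_k).$$
These functions are lower and upper semicontinuous respectively, and they agree outside $Z$. We show that $\lw$ is a supersolution, that $\uw$ is a subsolution, and that they agree on $Z$ too. This proves the lemma, because $\lw\equiv\uw$ implies locally uniform convergence.

\smallskip

{\it Step 1: $\F^*(D^2\lw)\le0\le\F^*(D^2\uw)$ in $B_1$.} If the first inequality fails, there is a quadratic polynomial $P$ with $\F^*(D^2P)>0$ such that $\lw-P$ has a strict local minimum. Then there are a ball $B\Subset B_1$ and $\sigma>0$ such that
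$$\min_{\p B}(w_k-P)\ge\min_{\overline B}(w_k-P)+\sigma$$
for infinitely many $k$, and we consider only those $k$. By ellipticity, $P_{ee}>0$ for some unit vector $e$. Let $Q_k:=P+p_k\cdot x/\eps_k$. The functions $u_k^+/N_k$ and $|\p_eQ_k|$ have oscillation bounded independently of $k$. Hence, for every sufficiently small $\eta\in(0,1/4)$, independent of $k$, the function
\begin{equation}\label{pert}
w_k-P-\eta\,\frac{u_k^+}{N_k}-\eta\,|\p_eQ_k|
\end{equation}
attains its minimum over $\overline B$ at an interior point $x_k$. The first perturbation will keep $x_k$ off the free boundary, and the second will keep the test gradient away from zero.

Changing the sign of $e$ if necessary, we have $\p_eQ_k(x_k)\ge0$. Then $x_k$ remains a minimum point when the absolute value in \eqref{pert} is removed. Multiplying by $\eps_k$, we find that $T_{\tilde m_k}u_k-\varphi_k$ has a local minimum at $x_k$, where
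$$\tilde m_k:=m_k-\eta\,\frac{\eps_k}{N_k},\qquad\varphi_k:=\eps_k\,(Q_k+\eta\,\p_eQ_k).$$
Observe that
$$D^2\varphi_k=\eps_kD^2P,\qquad\p_e\varphi_k(x_k)\ge\eta P_{ee}\,\eps_k,\qquad\nabla\varphi_k(x_k)=p_k+O(\eps_k).$$
Thus \eqref{key} applies to $b_k:=|\nabla\varphi_k(x_k)|$, and gives $b_k\ge1$ and $\tilde m_k<\mu_k(b_k)$ for large $k$. By Lemma \ref{touch},
$$\F_k(s_k\eps_kD^2P)\le0\qquad\text{with }s_k\in\{1,1/\tilde m_k\}.$$
Since $m_k\to1$ and $\eps_k\le N_k$, in the limit we obtain $\F^*(sD^2P)\le0$ for some $s$ with $|s-1|\le2\eta$. Letting $\eta\to0$ contradicts $\F^*(D^2P)>0$.

For $\uw$ the argument is symmetric. We choose $e$ with $P_{ee}<0$, maximize \eqref{pert} with $-\eta$ in place of $\eta$, and arrange that $\p_eQ_k(x_k)\le0$. This leads to the same $\varphi_k$, now with $\tilde m_k=m_k+\eta\eps_k/N_k>\mu_k(b_k)$.

\smallskip

{\it Step 2: $\lw(z)=\uw(z)$ for $z\in Z$.}

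\smallskip

{\it Case 1: $p_k/\eps_k\to\xi$.} Take $z_k\in F(u_k)$ with $z_k\to z$, and apply Lemma \ref{decay} at $z_k$ with $r=(1-|z|)/2$ and $A=2N_k$. It shows that $u_k(x_k)=o(N_k)$ whenever $x_k\to z$. Here $N_k=O(\eps_k)$, so $w_k(x_k)\to-\xi\cdot z$, and $\lw(z)=\uw(z)$.

\smallskip

{\it Case 2: $|p_k|/\eps_k\to\infty$.} Since $|p_k\cdot x|\le\eps_k$ on $F(u_k)$, we have $Z\subset\{x\cdot\nu=0\}$. For small $r>0$ put
$$y:=z+r\nu,\qquad h:=\lw-\inf_{B_{4r}(z)}\lw.$$
By Step 1, $h$ is a nonnegative supersolution in $B_{4r}(z)$. It is a solution in $B_r(y)$, because this ball does not meet $Z$. We claim that, for a universal $c>0$,
$$h(x)\ge c\,h(y)\big(r^\gamma|x-y|^{-\gamma}-2^{-\gamma}\big)\qquad\text{for } r/2\le|x-y|\le2r.$$
We may assume $h(y)>0$. The inequality holds on the inner sphere by the Harnack inequality, and on the outer one because $h\ge0$. By \eqref{bar} the difference of the two sides has no interior minimum, which proves the claim.

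Taking $x=z$ gives $0\le h(y)\le Ch(z)$. As $r\to0$, we have $h(z)\to0$ by lower semicontinuity, and therefore
$$\lw(z+r\nu)-\lw(z)=h(y)-h(z)\to0.$$
The same argument for $-\uw$ gives $\uw(z+r\nu)\to\uw(z)$. Since $\lw=\uw$ at $z+r\nu$, we conclude that $\lw(z)=\uw(z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
If no $\delta$ works, there is a sequence of counterexamples satisfying \eqref{seq}. Pass to the subsequence given by Lemma \ref{compact}. Its limit $w$ satisfies $|w|\le1$ and $w(0)=0$. By \eqref{C1a}, the vector $q:=\nabla w(0)$ satisfies $|q|\le C_0$ and $|w-q\cdot x|\le\rho/4$ in $B_\rho$. Set
$$p_k':=p_k+\eps_kq,\qquad N_k':=|p_k'|+\eps_k/2.$$
We may apply \eqref{key} with $t_k=N_k'$, and so in $B_\rho$
\begin{align*}
|T_{\mu_k(N_k')}u_k-p_k'\cdot x|&\le\eps_k|w_k-q\cdot x|+2N_k|\mu_k(N_k')-m_k|\\
&\le\big(\rho/4+o(1)\big)\eps_k.
\end{align*}
Hence $\rho^{-1}u_k(\rho\,\cdot)\in S(p_k',\eps_k/2)$ for large $k$, a contradiction.
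\end{proof}

\begin{proof}[Proof of Theorem \ref{TLip}]
Let $\delta$ be as in Proposition \ref{main}, and let
$$L:=8\|u\|_{L^\infty(B_1)}+4/\delta,$$
which we may assume finite. Fix $z\in F(u)\cap B_{3/4}$ and put
$$r_j:=\rho^j/4,\qquad v_j(x):=u(z+r_jx)/r_j.$$
Each $v_j$ solves \eqref{fb} with the same $G$ and an operator in $\E$, and $0\in F(v_j)$. We show by induction that $v_j\in S(p_j,\eps_j)$ for some pair with
\begin{equation}\label{ind}
|p_j|+\eps_j\ge1/\delta,\qquad|p_j|+2C_0\eps_j\le2C_0L.
\end{equation}
By \eqref{size}, the pair $(0,L)$ works whenever $|v_j|\le L/2$, in particular for $j=0$. Given $(p_j,\eps_j)$, Proposition \ref{main} yields $v_{j+1}\in S(p',\eps_j/2)$ with $|p'|\le|p_j|+C_0\eps_j$. The pair $(p',\eps_j/2)$ satisfies the second inequality in \eqref{ind}. If it satisfies the first as well, we keep it. If not, then $|v_{j+1}|\le2/\delta\le L/2$ by \eqref{size}, and we take $(0,L)$.

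From \eqref{size} and \eqref{ind} we get $|v_j|\le4C_0L$ in $B_1$ for every $j$. Therefore
$$|u(x)|\le4C_0\rho^{-1}L\,|x-z|\qquad\text{for } z\in F(u)\cap B_{3/4},\ x\in B_{1/4}(z).$$
Now let $x\in B_{1/2}\setminus F(u)$ and $d:=\min\{\dist(x,F(u)),1/8\}$. Then $|u|\le CLd$ in $B_d(x)$. This is trivial if $d=1/8$, and otherwise it follows from the last bound at a nearest free boundary point. The interior estimate in $B_d(x)$ gives $|\nabla u(x)|\le CL$. Since $u$ is continuous and vanishes on $F(u)$, it is Lipschitz in $B_{1/2}$ with constant $CL$.
\end{proof}

\section{Extensions and remarks}

\subsection{The assumption on $G$}
If we only know that $|G'-1|\le\delta/2$ on $[M_0,\infty)$, as in \cite[Theorem 3.2]{DS}, then \eqref{G} holds with
$$M=\max\{M_0,\,2|G(M_0)-M_0|/\delta\}.$$
Some dependence on $G(M_0)$ is necessary. Take $n=3$, the Laplacian, and $G(t)=t+K$ with $K>2$. Then $u=(1-(K|x|)^{-1})^+$ is a solution with $0\le u\le1$ and $\|\nabla u\|_{L^\infty(B_{1/2})}=K$, although $G'\equiv1$. Here \eqref{G} holds with $M=K/\delta$, so the linear dependence on $M$ in Theorem \ref{TLip} is optimal.

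\subsection{Homogeneous operators}
If $\F$ is positively homogeneous of degree one and $\ell>0$, then $T_{1/\ell}u$ solves \eqref{fb} with $G/\ell$ in place of $G$. The Lipschitz estimate therefore holds whenever $G/\ell$ satisfies \eqref{G}, for instance when $G'(t)\to\ell$. This extension is also noted in \cite{DS}.

\end{document}
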